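\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\hr}{\textup{h}}
\newcommand{\vr}{\textup{v}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\codim}{codim}

\title{A short proof of the bilinear Bogolyubov-Ruzsa lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bilinear Bogolyubov-Ruzsa lemma finds a bilinear variety among the iterated horizontal and
vertical differences of a set $A\subset\F^n\times\F^n$ of density $\alpha$. Hosseini and Lovett
proved it with nine difference operations and codimension $O(\log^{80}\alpha^{-1})$. The core of
their proof is an iteration that collects affine maps one at a time.

We give a proof with no iteration and no induction. A pigeonhole argument packs the equations of
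each row into one value of a tuple-valued function, and a single application of the Freiman-Ruzsa
theorem to this function produces all the bilinear forms at once. From the same classical tools we
obtain seven operations and codimension $O(\log^{32}\alpha^{-1})$.
\end{abstract}

\section{Introduction}

Much of the quantitative inverse theory of the Gowers norms draws on a basic fact about sumsets: a
few additions and subtractions turn any dense set into one that contains a large subspace.
Sanders~\cite{San} proved this with a polylogarithmic bound. Throughout, $\F=\F_p$ for a fixed
prime $p$, and implied constants depend only on $p$. The density of a subset of a finite vector
space is the fraction of the space that it occupies, and $iA-jA$ is the set of sums of $i$ elements
of $A$ and $j$ elements of $-A$. We quote the counting form of Sanders' theorem, which follows
from~\cite[Theorem 3.2]{SS} and is also the form used in~\cite{HL}.

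\begin{theorem}[\cite{San,SS}]\label{thm:sanders}
If $A\subset\F^n$ has density at least $\alpha>0$, then there is a subspace $V$ of codimension
$O(\log^4(2/\alpha))$, each element of which equals $a_1+a_2-a_3-a_4$ for at least
$(\alpha/2)^{O(1)}|\F|^{3n}$ quadruples $(a_1,a_2,a_3,a_4)\in A^4$. In particular,
$V\subset 2A-2A$.
\end{theorem}

A bilinear analog arose in the work of Gowers and Mili\'cevi\'c on the $U^4$ norm~\cite{GM1}. It
concerns sets $A\subset\F^n\times\F^n$, in which differences may be taken within a row or within a
column:
\[
\phi_\hr(A):=\{(x-x',y):(x,y),(x',y)\in A\},\qquad
\phi_\vr(A):=\{(x,y-y'):(x,y),(x,y')\in A\}.
\]
For a word $w=w_1\cdots w_j$ in the letters $\hr,\vr$ we put
$\phi_w:=\phi_{w_1}\circ\cdots\circ\phi_{w_j}$, so the rightmost letter acts first. The role of a
subspace is played by a \emph{bilinear variety}
\[
B=\{(x,y)\in V\times W:\ \beta_i(x,y)=0\text{ for }1\le i\le r_3\}.
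\]
Here the $\beta_i$ are bilinear forms on $\F^n\times\F^n$, the subspaces $V$ and $W$ have
codimensions $r_1$ and $r_2$, and $r=r_1+r_2+r_3$ is called the codimension of $B$.

Gowers and Mili\'cevi\'c~\cite{GM2} and Bienvenu and L\^e~\cite{BL} showed independently that
$\phi_{\hr\hr\vr\vr\hr\hr}(A)$ contains a bilinear variety whose codimension is bounded in terms of
the density $\alpha$ of $A$. Their bounds were, respectively, doubly and triply exponential in
$\log^{O(1)}\alpha^{-1}$. Hosseini and Lovett made the bound polylogarithmic.

\begin{theorem}[{\cite[Theorem 1.3]{HL}}]\label{thm:HL}
If $A\subset\F^n\times\F^n$ has density $\alpha>0$, then
$\phi_{\hr\vr\vr\hr\vr\vr\vr\hr\hr}(A)$ contains a bilinear variety of codimension
$O(\log^{80}\alpha^{-1})$.
\end{theorem}

Mili\'cevi\'c~\cite{Mil1} extended their strategy to finite abelian groups. Polcyn, Reiher and
Schoen~\cite{PRS} recently lowered the exponent to $8$, for a longer word, by running the proof
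of~\cite{HL} with a new linear Bogolyubov lemma and the polynomial Freiman-Ruzsa
theorem~\cite{GGMT}. A different argument, which avoids Freiman's theorem, is known for the special
case in which all rows and columns of $A$ are already subspaces~\cite{Mil2}.

Our aim is a simpler proof of Theorem~\ref{thm:HL}. It gives a somewhat stronger statement.

\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
If $A\subset\F^n\times\F^n$ has density $\alpha>0$, then $\phi_{\hr\vr\vr\hr\vr\hr\hr}(A)$ contains
a bilinear variety of codimension $O(\log^{32}\alpha^{-1})$.
\end{theorem}

To recover Theorem~\ref{thm:HL}, note that for any set $C$, every nonempty column of $\phi_\vr(C)$
contains $0$. Hence $\phi_\vr(C)\subset\phi_{\vr\vr}(C)\subset\phi_{\vr\vr\vr}(C)$. Taking
$C=\phi_{\hr\hr}(A)$ and applying the monotone operator $\phi_{\hr\vr\vr\hr}$ gives
$\phi_{\hr\vr\vr\hr\vr\hr\hr}(A)\subset\phi_{\hr\vr\vr\hr\vr\vr\vr\hr\hr}(A)$.

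\subsection{Comparison with the proof of Theorem~\ref{thm:HL}}

The plan of finding a subspace $U_y^\perp$ in each dense row, and then using Freiman's theorem to
obtain equations that are linear in $y$, goes back to~\cite{GM2,BL}. From Hosseini and
Lovett~\cite{HL} we take two further ideas. The first is to pass to the intersections
\[
(U_z+U_{y+z})\cap(U_{z'}+U_{y+z'}).
\]
The second is to go from a dense set of rows to a subspace of rows by applying $\phi_{\hr\vr\vr}$
and separating maps of low rank from maps of high rank.

The new point is the treatment of the intersections. Let $d$ bound the dimensions of the $U_y$.
In~\cite{HL}, affine maps are collected over as many as $\exp(O(d^4))$ rounds. Each round involves
a case analysis, a random selection from the spaces $U_y$ and a relative form of the Freiman-Ruzsa
theorem, and a final selection cuts the list down to $O(d)$ maps. We observe instead that once $y$
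and $z'$ are fixed, all the intersections lie in one space of dimension at most $2d$. So a single
$2d$-tuple $f(y)$ spans the intersection for many values of $z$. This already says that $f$
satisfies the hypothesis of the Freiman-Ruzsa theorem, and the coordinates of the resulting linear
map are the bilinear forms we want.

There are two smaller savings. We do not need $U_y$ to be defined for all $y$ in a subspace, which
removes the second step of~\cite{HL} and two letters of the word. We also replace the induction
in~\cite[Lemma 2.5]{HL} by one union bound.

The outside inputs are those on which~\cite{HL} rests: the work of Sanders, the
Balog-Szemer\'edi-Gowers theorem and the Pl\"unnecke-Ruzsa inequality. We use neither the
polynomial Freiman-Ruzsa theorem nor the recent improvements~\cite{Fei,HKL,PRS} of Sanders' bound.

\paragraph*{Paper organization.}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Section~\ref{sec:freiman}
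gives the routine derivation of the form of the Freiman-Ruzsa theorem that it uses.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The proof has five steps. Steps 1, 2, 4 and 5 apply the operators $\phi_{\hr\hr}$, $\phi_{\hr\vr}$,
$\phi_{\vr\vr}$ and $\phi_\hr$, in this order, and Step 3 applies the Freiman-Ruzsa theorem.

If $\alpha>3/4$, then more than half of the rows of $A$ have density above $1/2$, so
$\phi_{\vr\hr\hr}(A)$ is the whole space and we are done. We may therefore assume that
$\ell:=\log(2/\alpha)=O(\log\alpha^{-1})$. Put $N:=|\F|^n$, and let $X^\perp$ be the annihilator of
a subspace $X\subset\F^n$ under the standard bilinear form $\langle\cdot,\cdot\rangle$. Since
$(X\cap X')^\perp=X^\perp-(X')^\perp$, for every $C\subset\F^n\times\F^n$ we have
\begin{equation}\label{eq:meet}
X^\perp\times\{y\}\subset C\ \text{ and }\ (X')^\perp\times\{y\}\subset C
\quad\Longrightarrow\quad (X\cap X')^\perp\times\{y\}\subset\phi_\hr(C).
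\end{equation}

\paragraph{Step 1.}
Let $A^1:=\phi_{\hr\hr}(A)$, and let $S$ be the set of $y$ for which the row
$A_y:=\{x:(x,y)\in A\}$ has density at least $\alpha/2$. The other rows hold at most half of $A$,
so $|S|\ge\alpha N/2$. The row of $A^1$ at $y$ is $2A_y-2A_y$. Thus Theorem~\ref{thm:sanders} gives
a positive integer $d=O(\ell^4)$ and subspaces $U_y\subset\F^n$ with
\[
\dim U_y\le d\quad\text{and}\quad U_y^\perp\times\{y\}\subset A^1\qquad\text{for all }y\in S.
\]

\paragraph{Step 2.}
Let $A^2:=\phi_{\hr\vr}(A^1)$ and $k:=2d$. Fix $y\in S-S$, and let
$S_y:=\{z\in S:y+z\in S\}$, a nonempty set. For $z\in S_y$ put
\[
X_{y,z}:=U_z+U_{y+z}.
\]
This space has dimension at most $k$. If $x\in X_{y,z}^\perp$, then $(x,y+z)$ and $(x,z)$ both lie
in $A^1$. Hence $X_{y,z}^\perp\times\{y\}\subset\phi_\vr(A^1)$.

Pick any $z'\in S_y$. For each $z\in S_y$, choose a $k$-tuple of vectors, not necessarily
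independent, that spans $X_{y,z}\cap X_{y,z'}$. All these tuples belong to the Cartesian power
$(X_{y,z'})^k$, which has at most $p^{k^2}$ elements. Let $f(y)\in(\F^n)^k$ be a tuple that is
chosen for at least $p^{-k^2}|S_y|$ values of $z$. This defines a function $f$ on $S-S$, and
by~\eqref{eq:meet},
\begin{equation}\label{eq:rows}
(\Span f(y))^\perp\times\{y\}\subset A^2\qquad\text{for all }y\in S-S.
\end{equation}

To see the additive structure of $f$, consider the following subsets of $\F^n\times(\F^n)^k$:
\[
Q:=\{(y,f(y)):y\in S-S\},\qquad \Gamma:=\{(z,u):z\in S,\ u\in(U_z)^k\}.
\]
If $f(y)$ is the tuple chosen for $z$, then each of its entries lies in $U_z+U_{y+z}$. So
$f(y)=u'-u$ for some $u\in(U_z)^k$ and $u'\in(U_{y+z})^k$, and
\[
(y,f(y))+(z,u)=(y+z,u')\in\Gamma.
\]
The number of such pairs $(y,z)$ is at least $p^{-k^2}\sum_y|S_y|=p^{-k^2}|S|^2$. Also
$|\Gamma|\le p^{dk}N$. With $K:=4p^{k^2}/\alpha^2$, so that $\log K=O(\ell^8)$, we conclude that
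\begin{equation}\label{eq:hyp}
|\Gamma|\le KN\qquad\text{and}\qquad
\bigl|\{(q,\gamma)\in Q\times\Gamma:\ q+\gamma\in\Gamma\}\bigr|\ge N^2/K.
\end{equation}

\paragraph{Step 3.}
A function whose graph satisfies~\eqref{eq:hyp} is affine on a large set. This is the functional
Freiman-Ruzsa theorem. We state it in a form which records that the large set is dense in a coset;
see Section~\ref{sec:freiman} for the derivation.

\begin{theorem}[Freiman-Ruzsa theorem for functions]\label{thm:freiman}
Let $K\ge2$ and $N=|\F|^n$. Let $Q\subset\F^n\times\F^m$ be the graph of a function from a subset
of $\F^n$ to $\F^m$, and suppose that~\eqref{eq:hyp} holds for some $\Gamma\subset\F^n\times\F^m$.
Then there are a subspace $H\subset\F^n$ of codimension $O(\log^4K)$, a set $T\subset H$ with
$|T|\ge K^{-O(1)}|H|$, a linear map $L:\F^n\to\F^m$ and a point $(c,b)\in\F^n\times\F^m$ such that
\[
(c+t,\ b+L(t))\in Q\qquad\text{for all }t\in T.
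\]
\end{theorem}

Apply this with $\F^m=(\F^n)^k$, and write $b=(b_1,\dots,b_k)$ and $L=(L_1,\dots,L_k)$, where
$b_i\in\F^n$ and $L_i:\F^n\to\F^n$. Put
\[
Z_0:=\Span(b_1,\dots,b_k),\qquad \LL:=\Span(L_1,\dots,L_k),\qquad \LL(y):=\{M(y):M\in\LL\}.
\]
Each of these spaces has dimension at most $k$. For $t\in T$, the entries $b_i+L_i(t)$ of $f(c+t)$
lie in $Z_0+\LL(t)$. So~\eqref{eq:rows} gives
\begin{equation}\label{eq:dense}
(Z_0+\LL(t))^\perp\times\{c+t\}\subset A^2\qquad\text{for all }t\in T.
\end{equation}
It remains to replace $c+T$ by a subspace.

\paragraph{Step 4.}
Let $A^4:=\phi_{\vr\vr}(A^2)$. Theorem~\ref{thm:sanders}, applied to $T$ inside $H$, gives a
subspace $W\subset H$ of codimension $O(\log^4K)$ in $H$, and a number $\delta=K^{-O(1)}$, such
that for every $y\in W$ the set
\[
R_y:=\{(t_1,t_2,t_3)\in T^3:\ t_1+t_2-t_3-y\in T\}
\]
has density at least $\delta$ in $H^3$. For $y\in W$ and $\bt=(t_1,t_2,t_3)\in R_y$ put
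\[
Y_{y,\bt}:=Z_0+\LL(y)+\LL(t_1)+\LL(t_2)+\LL(t_3),
\]
a space of dimension at most $5k$. By linearity it also contains $\LL(t_4)$, where
$t_4:=t_1+t_2-t_3-y\in T$. So if $x\in Y_{y,\bt}^\perp$, then all four points $(x,c+t_i)$ lie in
$A^2$, by~\eqref{eq:dense}. Since $y=(t_1-t_3)-(t_4-t_2)$, it follows that
\begin{equation}\label{eq:all}
Y_{y,\bt}^\perp\times\{y\}\subset A^4\qquad\text{for all }y\in W,\ \bt\in R_y.
\end{equation}

\paragraph{Step 5.}
Let $A^5:=\phi_\hr(A^4)=\phi_{\hr\vr\vr\hr\vr\hr\hr}(A)$. We remove the dependence on $\bt$ by
intersecting two of the spaces $Y_{y,\bt}$. Put $\rho:=8k+\log_p\delta^{-1}$, say that $M\in\LL$
has \emph{low rank} if $\dim M(H)\le\rho$, and define
\[
Z:=Z_0+\sum_{M\in\LL\text{ of low rank}}M(H).
\]
The span of the low-rank maps has a basis consisting of at most $k$ low-rank maps, and the images
of $H$ under these already generate the sum. Hence $\dim Z\le k+k\rho$.

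Fix $y\in W$ and any $\bt\in R_y$. Call $\bt'=(t_1',t_2',t_3')\in H^3$ \emph{bad} if
\begin{equation}\label{eq:bad}
M_1(t_1')+M_2(t_2')+M_3(t_3')\in Y_{y,\bt}
\end{equation}
for some $M_1,M_2,M_3\in\LL$ that are not all of low rank. For a fixed triple of this kind and a
uniformly random $\bt'\in H^3$, the left side of~\eqref{eq:bad} is uniform on the subspace
$M_1(H)+M_2(H)+M_3(H)$, which has more than $p^\rho$ elements. So~\eqref{eq:bad} has probability
less than $p^{5k-\rho}$. There are at most $p^{3k}$ triples, so the bad $\bt'$ have density less
than $p^{8k-\rho}=\delta$. We can therefore choose $\bt'\in R_y$ that is not bad.

Every element of $Y_{y,\bt'}$ has the form $u+M_1(t_1')+M_2(t_2')+M_3(t_3')$, with $M_i\in\LL$ and
$u\in Z_0+\LL(y)\subset Y_{y,\bt}$. If this element also lies in $Y_{y,\bt}$, then~\eqref{eq:bad}
holds, so each $M_i$ has low rank and $M_i(t_i')\in Z$. Thus
\[
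Y_{y,\bt}\cap Y_{y,\bt'}\subset Z+\LL(y).
\]
By~\eqref{eq:all} and~\eqref{eq:meet}, $(Z+\LL(y))^\perp\times\{y\}\subset A^5$. As $y\in W$ was
arbitrary and $Z$ does not depend on $y$, the set $A^5$ contains the bilinear variety
\[
B:=\{(x,y)\in Z^\perp\times W:\ \langle x,L_i(y)\rangle=0\text{ for }1\le i\le k\}.
\]

Finally, we read off its codimension. Since $k=O(\ell^4)$, and both $\log K$ and $\rho$ are
$O(\ell^8)$,
\begin{align*}
r_1&=\dim Z\le k+k\rho=O(\ell^{12}),\\
r_2&=\codim W=O(\log^4K)=O(\ell^{32}),\\
r_3&=k=O(\ell^4).
\end{align*}
Hence $r=O(\log^{32}\alpha^{-1})$. \qed

\section{Proof of Theorem~\ref{thm:freiman}}\label{sec:freiman}

This is the usual argument of Gowers~\cite{Gow} and Samorodnitsky~\cite{Sam}, run with the bound of
Sanders. It uses the following three results.

\begin{theorem}\label{thm:tools}
Let $P,R$ be nonempty subsets of a finite vector space over $\F$, and let $J\ge2$.
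\begin{enumerate}
\item[(a)] \textup{(Balog-Szemer\'edi-Gowers; \cite[Theorem 2.29]{TV})} Suppose that at least
$|P||R|/J$ pairs in $P\times R$ have their sum in a given set of size at most $J\sqrt{|P||R|}$.
Then there are $P'\subset P$ and $R'\subset R$ with $|P'|\ge J^{-O(1)}|P|$,
$|R'|\ge J^{-O(1)}|R|$ and $|P'+R'|\le J^{O(1)}\sqrt{|P||R|}$.
\item[(b)] \textup{(Pl\"unnecke-Ruzsa; \cite[Section 6.5]{TV})} If $|P+R|\le J|R|$, then
$|3P-2P|\le J^5|R|$.
\item[(c)] \textup{(Sanders; \cite[Theorem 11.1]{San})} If $|P+P|\le J|P|$, then $2P-2P$ contains a
subspace of size at least $\exp(-O(\log^4J))|P|$.
\end{enumerate}
\end{theorem}

Since $Q$ is a graph, $|Q|\le N$. Together with~\eqref{eq:hyp} this gives $N/K^2\le|Q|\le N$ and
$N/K\le|\Gamma|\le KN$. So (a) applies to $Q$ and $\Gamma$ with $J=K^3$. Following it by (b), we
obtain $Q'\subset Q$ and $K'=K^{O(1)}$ with
\[
|Q'|\ge N/K'\qquad\text{and}\qquad|Q'+Q'|\le|3Q'-2Q'|\le K'|Q'|.
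\]
By (c), there is a subspace $\Lambda\subset2Q'-2Q'$ with $|\Lambda|\ge\exp(-O(\log^4K))N$. It
satisfies $|Q'+\Lambda|\le K'|Q'|$.

Write $\Lambda=\Lambda_0\oplus\Lambda_1$, where $\Lambda_0:=\Lambda\cap(\{0\}\times\F^m)$. As $Q'$
is a graph, $|Q'||\Lambda_0|=|Q'+\Lambda_0|\le K'|Q'|$, so $|\Lambda_1|\ge|\Lambda|/K'$. The
projection to $\F^n$ is injective on $\Lambda_1$. Hence $\Lambda_1=\{(t,L(t)):t\in H\}$ for a
subspace $H$ of codimension $O(\log^4K)$ and a linear map $L$ on $H$, which we extend linearly to
$\F^n$.

The set $Q'+\Lambda_1$ is a union of cosets of $\Lambda_1$, contains $Q'$, and has at most $K'|Q'|$
elements. So $Q'$ occupies at least a $1/K'$ fraction of some coset $(c,b)+\Lambda_1$. Take
$T:=\{t\in H:(c+t,\,b+L(t))\in Q'\}$. \qed

\end{document}
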